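\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mm}{\mathbf{M}}
\newcommand{\mn}{\mathbf{N}}
\newcommand{\ms}{\mathbf{S}}
\newcommand{\mt}{\mathbf{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\CC}{CC^{\det}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\rank}{rank}
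\DeclareMathOperator{\xc}{xc}
\DeclareMathOperator{\KL}{KL}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}

\title{Bounded Integral Matrices Have Communication Complexity $O(\sqrt{\Delta r})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that every function $f:A\times B\to\{0,1,\dots,\Delta\}$ of rank $r$ has a deterministic protocol with
$O(r\log(1+\sqrt{\Delta/r}))\le O(\sqrt{\Delta r})$ bits.
This improves the bound $\Delta^{O(\Delta)}\sqrt r\log r$ of Dong and Rothvoss, and the bound $O(\Delta\sqrt r)$ that follows from work of Hunter, Milojevi\'c, Sudakov and Tomon.
Our bound is tight for $\Delta\ge r$, and improving its order for $\Delta\ll r$ would improve the best known bound for the log-rank conjecture.
It follows that an $n$-dimensional polytope with slacks in $\{0,1,\dots,\Delta\}$ has extension complexity $\exp(O(\sqrt{\Delta n}))$, which is sub-exponential whenever $\Delta=o(n)$.
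\end{abstract}

\section{Introduction}

Let $A$ and $B$ be finite sets. Alice knows $a\in A$, Bob knows $b\in B$, and they exchange bits until the transcript determines $f(a,b)$. The least worst-case number of bits with which a deterministic protocol achieves this is the \emph{deterministic communication complexity} $\CC(f)$. We identify $f$ with the matrix $\mm$ of its values and take ranks over $\R$. A \emph{rectangle} is a set $A'\times B'\subseteq A\times B$, and it is \emph{monochromatic} if $\mm$ is constant on it.

The \emph{log-rank conjecture} of Lov\'asz and Saks \cite{LS88} predicts that a Boolean matrix of rank $r$ needs only $(\log r)^{O(1)}$ bits. Lovett \cite{Lov16} proved the bound $O(\sqrt r\log r)$, and Sudakov and Tomon \cite{ST23} lowered it to the current record $O(\sqrt r)$. For entries in $\{0,1,\dots,\Delta\}$, Dong and Rothvoss \cite{DR23} obtained $\Delta^{O(\Delta)}\sqrt r\log r$. Hunter, Milojevi\'c, Sudakov and Tomon \cite{HMST24} then showed that a non-negative integral matrix whose average entry is at most $m\ge1$ has a monochromatic rectangle of density $\exp(-O(m\sqrt r))$. By a standard reduction this gives a protocol with $O(\Delta\sqrt r)$ bits, which is the best previous bound we know of.

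We replace the factor $\Delta$ by $\sqrt\Delta$. Logarithms are natural, all implied constants are absolute, and we write
\[
\Phi(m,r):=r\log\Big(1+\sqrt{m/r}\Big)\le\sqrt{mr}.
\]

\begin{theorem}[Main result, communication complexity]\label{thm:main}
If $f:A\times B\to\{0,1,\dots,\Delta\}$ has rank $r\ge1$, then
\[
\CC(f)\le O(\Phi(\Delta,r))\le O(\sqrt{\Delta r}).
\]
\end{theorem}

The protocol rests on the following result, which needs only a bound on the average entry.

\begin{theorem}[Main result, rectangles]\label{thm:mean}
Let $\mm$ be a non-negative integral matrix of rank at most $r$. Let $\mu\times\nu$ be a product distribution on $A\times B$ with $\E[\mm_{a,b}]\le m$, where $m\ge1$. Then $\mm$ has a monochromatic rectangle of measure at least $\exp(-O(\Phi(m,r)))$.
\end{theorem}

In Section~\ref{sec:tight} we show that Theorem~\ref{thm:mean} is optimal for all $m$ and $r$, and that Theorem~\ref{thm:main} is optimal for $\Delta\ge r$. We do not improve the Boolean case, and we do not claim that Theorem~\ref{thm:main} is tight for $\Delta\ll r$. We do show that a bound of $o(\sqrt{\Delta r})$ in that range would give $o(\sqrt r)$ for Boolean matrices.

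Our method also allows entries of both signs.

\begin{theorem}\label{thm:square}
Let $\mm$ be an integral matrix of rank at most $r$, and let $\E[\mm_{a,b}^2]\le\sigma^2$ under a product distribution, where $\sigma>0$. Then $\mm$ has a monochromatic rectangle of measure at least $\exp(-O(\Phi(\sigma^2,r)))\ge\exp(-O(\sigma\sqrt r))$. If $\sigma^2\le\frac12$, the rectangle can be taken to be all-zero.
\end{theorem}

Lovett \cite{Lov16} conjectured that a real matrix of rank $r$ in which at most an $\varepsilon\le\frac12$ fraction of the entries are non-zero has an all-zero rectangle of density $\exp(-O(\sqrt{\varepsilon r}))$. Theorem~\ref{thm:square} confirms this for entries in $\{-1,0,1\}$. For non-negative integral matrices with average entry $\varepsilon$, the density $\exp(-O(\log r+\sqrt{\varepsilon r}))$ was obtained in \cite{HMST24}.

We turn to polytopes. The \emph{non-negative rank} $\rank_+(\mm)$ is the least inner dimension of a factorization of $\mm$ into two non-negative matrices. The leaves of a protocol partition $\mm$ into monochromatic rectangles, so $\rank_+(\mm)\le2^{\CC(\mm)}$ for non-negative $\mm$. The \emph{extension complexity} $\xc(\cP)$ of a polytope is the least number of facets of a polytope that projects onto $\cP$. By Yannakakis' theorem \cite{Yan91}, it equals the non-negative rank of any \emph{slack matrix} of $\cP$, which records the slack of each vertex in each facet inequality.

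\begin{corollary}[Main result, extension complexity]\label{cor:xc}
If an $n$-dimensional polytope $\cP$ has a slack matrix with entries in $\{0,1,\dots,\Delta\}$, then $\xc(\cP)\le\exp(O(\sqrt{\Delta n}))$.
\end{corollary}
\begin{proof}
Slacks are affine functions of the vertex, so the slack matrix has rank at most $n+1$. Now apply Theorem~\ref{thm:main}.
\end{proof}

As in \cite{DR23}, the bound extends to pairs of polytopes.

\begin{corollary}\label{cor:sandwich}
Let $\cP=\conv\{x_1,\dots,x_v\}$ and $\cQ=\{x:\mathbf Cx\le d\}$ be polytopes in $\R^n$, and suppose that all slacks $d_i-\mathbf C_ix_j$ lie in $\{0,1,\dots,\Delta\}$. Then some polytope $\cK$ with $\cP\subseteq\cK\subseteq\cQ$ has $\xc(\cK)\le\exp(O(\sqrt{\Delta n}))$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:main}, the matrix of slacks has a non-negative factorization $\mathbf{UV}$ of inner dimension $\exp(O(\sqrt{\Delta n}))$. Take $\cK=\{x:\mathbf Cx+\mathbf Uy=d\text{ for some }y\ge0\}$. This set lies in $\cQ$, and the $j$-th column of $\mathbf V$ certifies that $x_j\in\cK$.
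\end{proof}

For example, the \textsc{$k$-Set-Packing} polytope on $n$ sets and its natural relaxation have slacks in $\{0,\dots,k\}$. Hence a polytope of extension complexity $\exp(O(\sqrt{kn}))$ lies between them.

Corollary~\ref{cor:sandwich} is sub-exponential for all $\Delta=o(n)$, and this range cannot be enlarged. Given $X\subseteq\{0,1\}^n$, let $\cP=\conv X$, and let $\cQ$ consist of the points of $[0,1]^n$ at $\ell_1$-distance at least $1$ from every point of $\{0,1\}^n\setminus X$. The slacks lie in $\{0,\dots,n\}$, and every $\cK$ between $\cP$ and $\cQ$ has $\cK\cap\{0,1\}^n=X$. Hrube\v s and Talebanfard \cite{HT21} showed that for some $X$ this forces $\xc(\cK)\ge2^{(1/3-o(1))n}$.

Our proof has two stages. The first is a variational form of the discrepancy arguments of \cite{Lov16,ST23,HMST24}, and we use it only to bring the variance down to about $\Delta$. The second treats the rows and columns as vectors in a lattice and its dual. We split the space so that on each part, one player's vectors lie in a lattice with no dense sublattice. The method behind the reverse Minkowski theorem of Regev and Stephens-Davidowitz \cite{RS24} shows that such a lattice has a large Voronoi cell. Projecting a noisy copy of a player's vector onto a dilate of this cell then reveals a subspace of small dimension that nearly contains the vector. The idea of projecting a Gaussian onto a convex body and counting tight constraints comes from Rothvoss' partial coloring algorithm \cite{Rot17}.

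\section{Communication protocol}\label{sec:protocol}

We first turn large monochromatic rectangles into a protocol. The argument is due to Nisan and Wigderson \cite{NW95}; see also \cite{Lov16,DR23}. We include the version that we need.

\begin{lemma}\label{lem:protocol}
Let $\Delta\ge1$ and $\beta:[1,\infty)\to[0,\infty)$. Suppose that for each $\rho\ge1$, every matrix with entries in $\{0,\dots,\Delta\}$ and rank at most $\rho$ has a monochromatic rectangle of density at least $e^{-\beta(\rho)}$. Then every such matrix $\mm$ of rank $r\ge1$ satisfies
\[
\CC(\mm)\le O\Big(\sum_{i\ge0:\ r_i\ge1}\big(\beta(r_i)+\log(r_i(\Delta+1))\big)\Big),\qquad\text{where } r_i:=(3/4)^ir.
\]
\end{lemma}
\begin{proof}
Suppose the players have located their input in a submatrix $\ms$ of rank at most $\rho=r_i$. A row of $\ms$ is determined by its entries in a column basis, and likewise for columns. After merging duplicates, $\ms$ therefore has at most $(\Delta+1)^\rho$ rows and at most as many columns. If $\rho<6$, Alice names her row and Bob announces the entry, using $O(\log(\Delta+1))$ bits. So assume $\rho\ge6$.

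Write $\ms=\left(\begin{smallmatrix}\mathbf R&\mathbf X\\ \mathbf Y&\mathbf Z\end{smallmatrix}\right)$, where $\mathbf R$ is monochromatic of density at least $e^{-\beta(\rho)}$. Then
\[
\rank\begin{pmatrix}\mathbf R&\mathbf X\end{pmatrix}+\rank\begin{pmatrix}\mathbf R\\ \mathbf Y\end{pmatrix}\le\rank\mathbf X+\rank\mathbf Y+2\le\rank\begin{pmatrix}\mathbf 0&\mathbf X\\ \mathbf Y&\mathbf Z\end{pmatrix}+2\le\rho+3.
\]
So the rows through $\mathbf R$, or the columns through $\mathbf R$, form a submatrix of rank at most $(\rho+3)/2\le\frac34\rho$. Delete that submatrix and repeat on the remainder. Each step removes at least an $e^{-\beta(\rho)}$ fraction of the remaining entries, so nothing is left after at most $1+2\rho\log(\Delta+1)e^{\beta(\rho)}$ steps.

Both players can compute this sequence of deletions. Alice announces the step, if any, at which her row is deleted, and Bob does the same for his column. The submatrix deleted at the earlier of these steps contains their input and has rank at most $r_{i+1}$. This exchange takes $O(\beta(\rho)+\log(\rho(\Delta+1)))$ bits, and summing over $i$ proves the lemma.
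\end{proof}

\section{Finding large monochromatic rectangles}\label{sec:rect}

In this section we deduce Theorems~\ref{thm:mean} and~\ref{thm:square} from Lemma~\ref{lem:additive} below. We use two elementary properties of $\Phi$. With $z=\sqrt{m/r}$ we have $\Phi(m,r)=\sqrt{mr}\cdot\log(1+z)/z$, and $\log(1+z)/z$ is decreasing in $z$. Hence, for $m>0$ and $1\le\rho\le r$,
\begin{gather}
\Phi(m,\rho)\le\sqrt{\rho/r}\cdot\Phi(m,r),\label{eq:phi1}\\
\Phi(m,r)\ge\log2\cdot\min\{\sqrt{mr},r\}\qquad\text{and}\qquad\Phi(m,r)\ge\log(1+\sqrt m).\label{eq:phi2}
\end{gather}

We find rectangles by revealing a small amount of information about a random input. Entropy, mutual information and relative entropy are denoted by $H$, $I$ and $\KL$.

\begin{definition}[Signal]
Let $(a,b)\sim\mu\times\nu$. A \emph{signal} is a random variable $\omega$ with finitely many values, jointly distributed with $(a,b)$, such that $a$ and $b$ are independent conditioned on each value of $\omega$. Its \emph{cost} is $I(\omega;a,b)$. We write $\mu_\omega\times\nu_\omega$ for the conditional distribution and $R_\omega:=\supp\mu_\omega\times\supp\nu_\omega$ for its support.
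\end{definition}

If $\omega_1$ is generated from $a$ and $\omega_2$ from $b$, with independent randomness, then $(\omega_1,\omega_2)$ is a signal of cost $I(\omega_1;a)+I(\omega_2;b)$. A signal $\omega$ can be \emph{extended} by choosing a further signal for each $\mu_\omega\times\nu_\omega$. By the chain rule, the cost grows by the average cost of these further signals.

A cheap signal yields a large rectangle. Indeed, $\KL(\xi\,\|\,\xi_0)\ge\log(1/\xi_0(\supp\xi))$ for any distributions $\xi$ and $\xi_0$. So for every distribution $\xi_0$ on $A\times B$,
\begin{equation}\label{eq:size}
\E\log\frac1{\xi_0(R_\omega)}\le\E\,\KL(\mu_\omega\times\nu_\omega\,\|\,\xi_0)=I(\omega;a,b)+\KL(\mu\times\nu\,\|\,\xi_0).
\end{equation}

Call $\mm$ \emph{additive} on a rectangle if on that rectangle $\mm_{a,b}$ is a function of $a$ plus a function of $b$. The following lemma is the core of the paper, and we prove it in Section~\ref{sec:additive}.

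\begin{lemma}\label{lem:additive}
Let $\mm$ be an integral matrix of rank at most $r$ with $\E[\mm_{a,b}^2]\le\sigma^2$ under $\mu\times\nu$, where $\sigma>0$. Then there is a signal of cost $O(\Phi(\sigma^2,r))$ such that $\mm$ is additive on every $R_\omega$.
\end{lemma}

It is cheap to pass from additive to monochromatic rectangles.

\begin{lemma}\label{lem:mono}
If $\mm$ is additive on every $R_\omega$, then $\omega$ can be extended, at additional cost at most $2H(\mm_{a,b})$, to a signal all of whose rectangles are monochromatic.
\end{lemma}
\begin{proof}
Given $\omega$, write $\mm_{a,b}=\varphi(a)+\psi(b)$ on $R_\omega$, and reveal $\varphi(a)$ and $\psi(b)$. These two variables are conditionally independent, so each has conditional entropy at most that of their sum. The additional cost is thus at most $2H(\mm_{a,b}\mid\omega)\le2H(\mm_{a,b})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:square}]
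For each $\lambda>0$, Gibbs' inequality gives $H(\mm_{a,b})\le\lambda\sigma^2+\log\sum_{k\in\Z}e^{-\lambda k^2}$. If $\sigma\ge1$, the choice $\lambda=\sigma^{-2}$ bounds this by $1+\log(1+\sqrt\pi\sigma)$. If $\sigma<1$, the choice $\lambda=\sigma^{-1}$ bounds it by $\sigma+2\sum_{k\ge1}\sigma/k^2\le5\sigma$. In both cases $H(\mm_{a,b})=O(\log(1+\sigma))$.

By Lemmas~\ref{lem:additive} and~\ref{lem:mono} and by \eqref{eq:phi2}, there is a signal of cost $O(\Phi(\sigma^2,r))$ whose rectangles are monochromatic. Applying \eqref{eq:size} with $\xi_0=\mu\times\nu$ shows that one of them is as large as claimed. If $\sigma^2\le\frac12$, then $R_\omega$ is all-zero with probability at least $\frac12$. Conditioning on this event at most doubles the left side of \eqref{eq:size}.
\end{proof}

For Theorem~\ref{thm:mean} we first change the distribution so that the variance becomes small.

\begin{lemma}\label{lem:variance}
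Let $\mm$ be a non-negative matrix of rank at most $r$ with $\E[\mm_{a,b}]\le m$ under $\mu\times\nu$, and let $\lambda>0$. Then there are a product distribution $\mu'\times\nu'$ and functions $\varphi:A\to\R$ and $\psi:B\to\R$ such that $\KL(\mu'\times\nu'\,\|\,\mu\times\nu)\le\lambda m$ and, under $\mu'\times\nu'$,
\[
\E[\mm_{a,b}]\le m\qquad\text{and}\qquad\E\big[(\mm_{a,b}-\varphi(a)-\psi(b))^2\big]\le r/\lambda^2.
\]
\end{lemma}
\begin{proof}
Choose $\mu'$ and $\nu'$ to minimize
\[
\lambda\,\E_{\mu'\times\nu'}[\mm_{a,b}]+\KL(\mu'\,\|\,\mu)+\KL(\nu'\,\|\,\nu).
\]
A minimizer exists by compactness. The minimum is at most $\lambda m$ and all three terms are non-negative, which gives the first two claims.

From now on, expectations refer to $\mu'\times\nu'$. Let $x(a)$ and $y(b)$ have mean zero and variance one. Replace $\mu'$ by $(1+\varepsilon x)\mu'$ and $\nu'$ by $(1\pm\varepsilon y)\nu'$. The second derivative of the objective at $\varepsilon=0$ is $\pm2\lambda\E[x(a)\mm_{a,b}y(b)]+2$, and it must be non-negative. Hence $|\E[x(a)\mm_{a,b}y(b)]|\le1/\lambda$.

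Now put $\varphi(a)=\E_b[\mm_{a,b}]$ and $\psi(b)=\E_a[\mm_{a,b}]-\E[\mm_{a,b}]$. Viewed as an operator from $L^2(\nu')$ to $L^2(\mu')$, the matrix $\mm-\varphi-\psi$ is $\mm$ composed on both sides with the projection onto functions of mean zero. It therefore has rank at most $r$ and norm at most $1/\lambda$, so its squared Hilbert--Schmidt norm is at most $r/\lambda^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mean}]
Let $z=\sqrt{m/r}$ and apply Lemma~\ref{lem:variance} with $\lambda=\min\{z^{-1},z^{-2}\}$. The relative entropy is then at most $\lambda m=\min\{\sqrt{mr},r\}=O(\Phi(m,r))$. Put $\sigma=\sqrt r/\lambda=\sqrt r\max\{z,z^2\}$, and note that $\sigma\ge\sqrt m\ge1$.

Round $\varphi$ and $\psi$ to the nearest integers and subtract them from $\mm$. The resulting integral matrix $\mm'$ has rank at most $r+2\le3r$, and its mean square under $\mu'\times\nu'$ is at most $(\sigma+1)^2\le4\sigma^2$. Moreover,
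\[
\Phi(4\sigma^2,3r)\le3r\log(1+2\max\{z,z^2\})\le9r\log(1+z)=9\Phi(m,r).
\]
So Lemma~\ref{lem:additive} gives a signal for $\mu'\times\nu'$ of cost $O(\Phi(m,r))$ on whose rectangles $\mm'$, and hence $\mm$, is additive.

A non-negative integer variable with mean at most $m$ has entropy at most $1+\log(1+m)$, which is $O(\Phi(m,r))$ by \eqref{eq:phi2}. Thus Lemma~\ref{lem:mono} makes the rectangles monochromatic for $\mm$ at total cost $O(\Phi(m,r))$. Finally, apply \eqref{eq:size} to this signal for $\mu'\times\nu'$, with $\xi_0=\mu\times\nu$.
\end{proof}

\section{Finding large additive rectangles}\label{sec:additive}

It remains to prove Lemma~\ref{lem:additive}. We collect the facts about lattices first, and then use them to shrink the trace norm of $\mm$ in rounds.

We write $|x|$ for the Euclidean norm, $\Pi_U$ for the orthogonal projection onto a subspace $U$, and $g$ for a standard Gaussian vector in the space at hand. A lattice $\cL$ is always viewed inside its own span. Its dual is $\cL^*$, and its \emph{Voronoi cell} is the polytope
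\[
\cV(\cL):=\big\{x:\ |\ip{x,w}|\le|w|^2/2\text{ for all }w\in\cL\big\},
\]
which has volume $\det\cL$ and whose lattice translates tile the space. For a primitive sublattice $\cL'$, the quotient $\cL/\cL'$ is the projection of $\cL$ orthogonally to $\cL'$, and its determinant is $\det\cL/\det\cL'$. The zero lattice has determinant $1$. Following \cite{LRR26}, we call $\cL$ \emph{weakly stable} if all its sublattices have determinant at least $1$. It is \emph{stable} if in addition $\det\cL=1$.

The next lemma is a standard consequence of the theory of stable lattices.

\begin{lemma}\label{lem:split}
Every lattice $\cL$ has a primitive sublattice $\cL_0$ such that $\cL/\cL_0$ and $\cL_0^*$ are both weakly stable.
\end{lemma}
\begin{proof}
Let $\cL_0$ be a sublattice of least determinant. It exists because determinants of sublattices are lengths of vectors in the exterior powers of $\cL$, and it is primitive by minimality. Every sublattice of $\cL/\cL_0$ has the form $\cL'/\cL_0$ with $\cL_0\subseteq\cL'\subseteq\cL$. Every primitive sublattice of $\cL_0^*$ has the form $(\cL_0/\cL')^*$ with $\cL'$ primitive in $\cL_0$. In both cases its determinant is $\det\cL'/\det\cL_0\ge1$. Non-primitive sublattices have larger determinant than the primitive sublattices with the same span.
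\end{proof}

For $0<\delta\le1$, put
\[
t(\delta):=C_0\log^{3/2}(e/\delta),
\]
where $C_0\ge1$ is a sufficiently large absolute constant. We need a form of the reverse Minkowski theorem in which the dilation factor depends on $\delta$ and not on the dimension.

\begin{lemma}\label{lem:voronoi}
Every weakly stable lattice $\cL$ of rank $n$ satisfies $\Pr[g\in t(\delta)\cV(\cL)]\ge e^{-\delta n}$.
\end{lemma}

We follow the proof in \cite{RS24} and change only its input from convex geometry. Letwin, Reis and Rothvoss \cite{LRR26} recently developed another approach to the reverse Minkowski theorem. We do not use their results, and we claim no priority for Lemma~\ref{lem:voronoi}.

The convex geometry consists of the following classical facts about a symmetric convex body $K\subseteq\R^n$. For the first three, see \cite[Chapters 1--3 and 7]{Pis89}.
\begin{itemize}
\item \emph{Pisier's regular ellipsoid.} There are an absolute constant $C_1\ge1$ and a centered ellipsoid $D$ such that for all $\kappa\ge1$, at most $e^{C_1n/\kappa}$ translates of $\kappa D$ cover $K$, and at most as many translates of $\kappa K$ cover $D$.
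\item \emph{The $\ell\ell^*$ theorem.} If $D\subseteq K\subseteq dD$ for a centered ellipsoid $D$, then some $\mt\in\mathrm{SL}_n(\R)$ satisfies $\E\|g\|_{\mt K}\cdot\E\|g\|_{(\mt K)^\circ}=O(n\log(1+d))$.
\item \emph{Urysohn's inequality.} $\E\|g\|_{K^\circ}=\Omega(n\vol(K)^{1/n})$.
\item \emph{Anderson's inequality.} Among all translates of $K$, the centered one has the largest Gaussian measure, and the largest volume of intersection with any given symmetric convex body.
\end{itemize}

\begin{lemma}\label{lem:position}
For every symmetric convex body $K\subseteq\R^n$ of volume $1$, some $\mt\in\mathrm{SL}_n(\R)$ satisfies $\Pr[g\in t(\delta)\mt K]\ge e^{-\delta n}$.
\end{lemma}
\begin{proof}
Let $D$ be Pisier's ellipsoid and $\kappa=2C_1/\delta$, and put
\[
K_1:=(K\cap\kappa D)+\kappa^{-1}D.
\]
Since $e^{\delta n/2}$ translates of $\kappa D$ cover $K$, Anderson's inequality gives $\vol(K_1)\ge\vol(K\cap\kappa D)\ge e^{-n/2}$. Also $\kappa^{-1}D\subseteq K_1\subseteq2\kappa D$. By the $\ell\ell^*$ theorem and Urysohn's inequality, some $\mt\in\mathrm{SL}_n(\R)$ has $\ell:=\E\|g\|_{\mt K_1}=O(\log(e/\delta))$.

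A norm with Gaussian mean $\ell$ is $\sqrt{\pi/2}\,\ell$-Lipschitz, so it exceeds $(1+x)\ell$ with probability at most $e^{-x^2/\pi}$. Taking $x=\sqrt{\pi\log(4/\delta)}$ and $s=(1+x)\ell=O(\log^{3/2}(e/\delta))$, we get
\[
\Pr[g\in s\mt K_1]\ge1-\delta/4\ge e^{-\delta n/2}.
\]
Finally, $e^{\delta n/2}$ translates of $K$ cover $\kappa^{-1}D$, so as many translates of $2K$ cover $K_1$. By Anderson's inequality, $\Pr[g\in2s\mt K]\ge e^{-\delta n}$. For large enough $C_0$ we have $2s\le t(\delta)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:voronoi}]
Write $t=t(\delta)$ and $p(\cL)=\Pr[g\in t\cV(\cL)]$. We use the following facts from \cite[Sections 2--4]{RS24}, where (c) relies on a theorem of Bobkov \cite{Bob11}.
\begin{enumerate}[(a)]
\item The stable lattices of rank $n$ form a compact subset of the space of lattices of determinant one, and $p$ is continuous on that space. A lattice $\cL$ on the boundary of this subset has a primitive sublattice $\cL'$ with $0<\rank\cL'<n$ such that $\cL'$ and $\cL/\cL'$ are stable.
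\item For every primitive sublattice $\cL'$ of $\cL$, we have $p(\cL)\ge p(\cL')\,p(\cL/\cL')$.
\item If $\cL$ is a local minimum of $p$ among the lattices of determinant one, then $p(\cL)\ge\Pr[g\in t\mt\cV(\cL)]$ for all $\mt\in\mathrm{SL}_n(\R)$.
\item Every lattice has a filtration by primitive sublattices whose successive quotients are dilates of stable lattices, with increasing dilation factors.
\end{enumerate}
We first treat stable lattices, by induction on $n$. By (a), we may assume that $\cL$ minimizes $p$ among the stable lattices of rank $n$. If $\cL$ lies on the boundary, then (a), (b) and the induction hypothesis give $p(\cL)\ge e^{-\delta n}$. Otherwise $\cL$ is a local minimum, which includes the case $n=1$, and the bound follows from (c) and Lemma~\ref{lem:position}.

If $\cL$ is weakly stable, the first dilation factor in (d) is at least $1$, and hence all of them are. Dilating a lattice by such a factor does not decrease $p$, so (b) completes the proof.
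\end{proof}

We draw two consequences for a random lattice vector. The first bounds its entropy, by a tiling argument of Chung, Dadush, Liu and Peikert \cite{CDLP13}.

\begin{lemma}\label{lem:entropy}
Let $w$ be a finitely supported random vector in a weakly stable lattice $\cL$ of rank $n$, and let $0<s\le t=t(\delta)$. Then
\[
H(w)\le\tfrac12s^2\,\E|w|^2+n\big(\delta+\log(t/s)\big).
\]
\end{lemma}
\begin{proof}
Write $\cV=\cV(\cL)$. A change of variables and Lemma~\ref{lem:voronoi} give $\Pr[g\in s\cV]\ge(s/t)^ne^{-\delta n}$. Since the translates of $\cV$ tile the space and $\cV=-\cV$,
\[
1=\sum_{x\in\cL}\Pr[g\in sx+s\cV]\ge\Pr[g\in s\cV]\sum_{x\in\cL}e^{-s^2|x|^2/2}.
\]
Now apply Gibbs' inequality $H(w)\le\frac12s^2\E|w|^2+\log\sum_{x\in\cL}e^{-s^2|x|^2/2}$.
\end{proof}

When $\E|w|^2\ll n$, revealing $w$ itself would cost us a logarithmic factor. The second consequence avoids this loss by revealing only a subspace that nearly contains $w$.

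\begin{lemma}\label{lem:confine}
Let $w$ be a finitely supported random vector in a weakly stable lattice $\cL$ of rank $n$, with $\E|w|^2\le\tau$, and let $t=t(\delta)$. Then there is a random subspace $U$ of the span of $\cL$, jointly distributed with $w$ and taking finitely many values, such that
\[
I(U;w)\le50t^2\tau,\qquad\E\dist(w,U)^2\le\tfrac1{16}\E|w|^2,\qquad\E\dim U\le n\sqrt{2\delta}+16t\sqrt{n\tau}.
\]
\end{lemma}
\begin{proof}
Let $K=t\cV(\cL)$, and let $\pi(y)$ be the point of $K$ nearest to $y$. Consider the face of $K$ whose relative interior contains $\pi(y)$, and let $U_y$ be the orthogonal complement of the linear space parallel to this face. The map $\pi$ is $1$-Lipschitz and piecewise affine. Outside a finite union of hyperplanes, its derivative at $y$ is $\mathrm{Id}-\Pi_{U_y}$.

Take $\theta$ uniform in $[0,16t]$, with $g$, $\theta$ and $w$ independent, and set
\[
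y:=g+\theta w,\qquad U:=U_y.
\]

\emph{Information.} Given $\theta$ and $w$, the relative entropy of $y$ with respect to $g$ is $\theta^2|w|^2/2$. Therefore
\[
I(U;w)\le I(y;w\mid\theta)\le\tfrac12\E[\theta^2]\,\E|w|^2\le\tfrac16(16t)^2\tau\le50t^2\tau.
\]

\emph{Distance.} Fix $w$, and fix $g$ outside the exceptional hyperplanes. For all but finitely many $\theta$,
\[
\frac{d}{d\theta}\ip{\pi(g+\theta w),w}=\dist(w,U_{g+\theta w})^2.
\]
Since $w\in\cL$, every $x\in K$ satisfies $|\ip{x,w}|\le t|w|^2/2$. Hence
\[
\int_0^{16t}\dist(w,U_{g+\theta w})^2\,d\theta=\ip{\pi(g+16tw)-\pi(g),w}\le t|w|^2.
\]
Dividing by $16t$ and averaging over $g$ and $w$ gives the second bound.

\emph{Dimension.} The Lipschitz map $y\mapsto y-\pi(y)$ has divergence $\dim U_y$ almost everywhere. Gaussian integration by parts in $g$, followed by the Cauchy--Schwarz and triangle inequalities, gives
\[
\E\dim U=\E\ip{g,y-\pi(y)}\le\sqrt n\,\big(\E\dist(y,K)^2\big)^{1/2}\le\sqrt n\,\Big(\big(\E\dist(g,K)^2\big)^{1/2}+16t\sqrt\tau\Big).
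\]
Talagrand's transport inequality \cite{Tal96} states that any distribution $\xi$ can be coupled with $g$ at mean squared distance at most twice the relative entropy of $\xi$ with respect to $g$. Take $\xi$ to be the law of $g$ conditioned on $K$. By Lemma~\ref{lem:voronoi}, this gives $\E\dist(g,K)^2\le2\delta n$, and the third bound follows.
\end{proof}

We now return to matrices.

\begin{definition}[Weighted trace norm]
Let $\tau(\mm;\mu,\nu)$ be the sum of the singular values of the matrix with entries $\sqrt{\mu(a)}\,\mm_{a,b}\sqrt{\nu(b)}$. For a signal $\omega$, write $\tau_\omega:=\tau(\mm;\mu_\omega,\nu_\omega)$.
\end{definition}

The weighted trace norm obeys the triangle inequality and three further standard estimates. First, $\tau(\mm;\mu,\nu)\le(\rank(\mm)\,\E[\mm_{a,b}^2])^{1/2}$. Second, if $\mm_{a,b}=\ip{u_a,v_b}$, then $\tau(\mm;\mu,\nu)\le(\E|u_a|^2\,\E|v_b|^2)^{1/2}$. Third, if $\rank(\mm-\mn)\le d$, then
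\begin{equation}\label{eq:weyl}
\tau(\mm;\mu,\nu)\le\big(d\,\E[\mm_{a,b}^2]\big)^{1/2}+\tau(\mn;\mu,\nu).
\end{equation}
To see \eqref{eq:weyl}, bound the $d$ largest singular values by Cauchy--Schwarz. By Weyl's inequality, the $(d+i)$-th singular value for $\mm$ is at most the $i$-th one for $\mn$.

\begin{lemma}\label{lem:round}
Let $\mm$ be an integral matrix of rank at most $r$, let $\tau=\tau(\mm;\mu,\nu)$, and let $t=t(\delta)$.
\begin{enumerate}[(i)]
\item There is a signal of cost at most $100t^2\tau$ with
\[
\E\tau_\omega\le\frac\tau4+\big(\E[\mm_{a,b}^2]\big)^{1/2}\Big(r\sqrt{2\delta}+16t\sqrt{2r\tau}\Big)^{1/2}.
\]
\item For each $0<s\le t$, there is a signal of cost at most $s^2\tau+r(\delta+\log(t/s))$ such that $\mm$ is additive on every $R_\omega$.
\end{enumerate}
\end{lemma}
\begin{proof}
Discard the rows and columns of measure zero, and let $n\le r$ be the rank of what remains. The singular value decomposition of the weighted matrix gives vectors $u_a,v_b\in\R^n$ with
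\[
\mm_{a,b}=\ip{u_a,v_b},\qquad\E|u_a|^2=\E|v_b|^2=\tau,
\]
where each of the two families spans $\R^n$. Let $\cL$ be the additive group generated by the $u_a$. Its elements have integral inner products with the spanning family $(v_b)$. So $\cL$ is discrete, hence a lattice, and $v_b\in\cL^*$.

Take $\cL_0$ from Lemma~\ref{lem:split}, and let $W$ be its span. Write $u_a=p_a+p'_a$ and $v_b=q_b+q'_b$, with $p_a,q_b\in W^\perp$ and $p'_a,q'_b\in W$. Then
\begin{equation}\label{eq:split}
\mm_{a,b}=\ip{p_a,q_b}+\ip{p'_a,q'_b},\qquad p_a\in\cL/\cL_0,\qquad q'_b\in\cL_0^*.
\end{equation}
The lattices $\cL/\cL_0$ and $\cL_0^*$ are weakly stable, and their ranks sum to $n$.

For (ii), reveal $p_a$ and $q'_b$. Once these are fixed, the first term in \eqref{eq:split} depends only on $b$ and the second only on $a$. The cost is $H(p_a)+H(q'_b)$, which Lemma~\ref{lem:entropy} bounds as claimed.

For (i), apply Lemma~\ref{lem:confine} to $p_a$ and, independently, to $q'_b$. This gives subspaces $U\subseteq W^\perp$ and $U'\subseteq W$. The signal $\omega=(U,U')$ has cost at most $100t^2\tau$, and $d_\omega:=\dim U+\dim U'$ satisfies
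\[
\E d_\omega\le r\sqrt{2\delta}+16t\sqrt{2r\tau}.
\]
Define the matrix $\mn^\omega$ by
\[
\mn^\omega_{a,b}:=\ip{p_a-\Pi_Up_a,\ q_b}+\ip{p'_a,\ q'_b-\Pi_{U'}q'_b}.
\]
Then $\mm-\mn^\omega$ has rank at most $d_\omega$. Bound the weighted trace norm of each term of $\mn^\omega$ by its factorization, and average over $\omega$ using Cauchy--Schwarz. This gives
\begin{align*}
\E\,\tau(\mn^\omega;\mu_\omega,\nu_\omega)
&\le\big(\E\dist(p_a,U)^2\;\E|q_b|^2\big)^{1/2}+\big(\E|p'_a|^2\;\E\dist(q'_b,U')^2\big)^{1/2}\\
&\le\tfrac14\big(\E|p_a|^2\,\E|q_b|^2\big)^{1/2}+\tfrac14\big(\E|p'_a|^2\,\E|q'_b|^2\big)^{1/2}\\
&\le\tfrac14\big(\E|u_a|^2\,\E|v_b|^2\big)^{1/2}=\tau/4.
\end{align*}
Now apply \eqref{eq:weyl} under $\mu_\omega\times\nu_\omega$ and average over $\omega$. By Cauchy--Schwarz, the first term of \eqref{eq:weyl} contributes at most $(\E[\mm_{a,b}^2]\cdot\E d_\omega)^{1/2}$.
\end{proof}

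Repeating part (i) makes the trace norm decay geometrically, until part (ii) becomes affordable.

\begin{proof}[Proof of Lemma~\ref{lem:additive}]
Let $\eta=\sigma/\sqrt r$. Then $\Phi(\sigma^2,r)=r\log(1+\eta)$ and $\tau(\mm;\mu,\nu)\le\eta r$.

If $\eta\ge1$, apply Lemma~\ref{lem:round}(ii) with $\delta=1$ and $s=\eta^{-1/2}$. The cost is at most $2r+r\log(C_0\sqrt\eta)=O(r\log(1+\eta))$, as required.

Now let $\eta<1$, so that we must achieve cost $O(\eta r)$. Put
\[
\delta_j:=2^{-4j-11},\qquad t_j:=t(\delta_j)=O\big((j+1)^{3/2}\big),
\]
and let $J$ be the least $j\ge0$ with $t_j^2\eta>2^{-3j-19}$. We construct signals $\omega_0,\dots,\omega_J$, each extending the previous one, such that
\begin{equation}\label{eq:decay}
\E\tau_{\omega_j}\le2^{-j}\eta r.
\end{equation}
The signal $\omega_0$ is constant. For $j<J$, extend $\omega_j$ by applying Lemma~\ref{lem:round}(i) with $\delta=\delta_j$ to each conditional distribution. The additional cost is at most $100t_j^22^{-j}\eta r$. The conditional mean squares of $\mm$ average to at most $\sigma^2$. Hence Cauchy--Schwarz, the concavity of the square root and \eqref{eq:decay} give
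\[
\E\tau_{\omega_{j+1}}\le2^{-j-2}\eta r+\eta r\Big(\sqrt{2\delta_j}+16t_j\sqrt{2^{1-j}\eta}\Big)^{1/2}.
\]
Here $\sqrt{2\delta_j}=2^{-2j-5}$. Since $j<J$, we also have $16t_j\sqrt{2^{1-j}\eta}\le2^{-2j-5}$. The right side is therefore at most $2^{-j-1}\eta r$, which is \eqref{eq:decay} for $j+1$.

Finally, extend $\omega_J$ using Lemma~\ref{lem:round}(ii) with $\delta=\delta_J$ and $s=t_J$. This makes $\mm$ additive on every rectangle, at additional cost at most $t_J^22^{-J}\eta r+\delta_Jr$. By the choice of $J$ we have $\delta_J<2^{8-J}t_J^2\eta$. The total cost is thus
\[
O\Big(\eta r\sum_{j\ge0}2^{-j}t_j^2\Big)=O(\eta r).\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}

Apply Theorem~\ref{thm:mean} with the uniform distribution and $m=\Delta$. It shows that the hypothesis of Lemma~\ref{lem:protocol} holds with $\beta(\rho)=O(\Phi(\Delta,\rho))$. By \eqref{eq:phi2}, we also have $\log(\rho(\Delta+1))=O(\Phi(\Delta,\rho))$ for all $\rho\ge1$. Lemma~\ref{lem:protocol} and \eqref{eq:phi1} now give
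\[
\CC(f)\le O\Big(\sum_{i:\ r_i\ge1}\Phi(\Delta,r_i)\Big)\le O\Big(\Phi(\Delta,r)\sum_{i\ge0}(3/4)^{i/2}\Big)=O(\Phi(\Delta,r)).
\]
\qed

\section{Tightness of the bounds}\label{sec:tight}

The lower bounds come from inner product matrices. Examples of this kind appear in \cite{Lov16,SS22,HMST24}.

\begin{proposition}
The exponent in Theorem~\ref{thm:mean} is optimal up to a constant factor for all $m,r\ge1$. The bound $O(\Phi(\Delta,r))$ in Theorem~\ref{thm:main} is optimal up to a constant factor for all $\Delta\ge r$.
\end{proposition}
\begin{proof}
Let $a,b\in\Z^r$ have independent, identically distributed coordinates that take no value with probability more than $\rho$, and let $\mm_{a,b}=\ip{a,b}$. In a monochromatic rectangle $A'\times B'$ we have $\ip{a-a',b-b'}=0$ for all $a,a'\in A'$ and $b,b'\in B'$. So the codimensions of the affine hulls of $A'$ and $B'$ sum to at least $r$. On an affine subspace of codimension $c$, some $c$ coordinates are determined by the others, so the subspace has measure at most $\rho^c$. The rectangle therefore has measure at most $\rho^r$.

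If $m\le r$, let each coordinate be $1$ with probability $\frac12\sqrt{m/r}$ and $0$ otherwise. The average entry is $m/4$, and $\rho^r\le e^{-\sqrt{mr}/2}$.

If $m\ge r$, let each coordinate be uniform in $\{0,\dots,q\}$, where $q=\lfloor\sqrt{m/r}\rfloor\ge1$. All entries lie in $[0,m]$. Since $(q+1)^2\ge1+\sqrt{m/r}$, we get $\rho^r=(q+1)^{-r}\le e^{-\Phi(m,r)/2}$. A protocol with $c$ bits yields a monochromatic rectangle of density at least $2^{-c}$, so taking $m=\Delta$ proves the second claim as well.
\end{proof}

For $\Delta\ll r$, any further progress on Theorem~\ref{thm:main} must pass through the Boolean case. Let $c(\Delta,r)$ be the largest communication complexity of a matrix with entries in $\{0,\dots,\Delta\}$ and rank at most $r$. Theorem~\ref{thm:main} gives $c(\Delta,\Delta\rho)=O(\Delta\sqrt\rho)$.

\begin{proposition}
Suppose there are positive integers $\Delta_1,\Delta_2,\dots$ such that $c(\Delta_\rho,\Delta_\rho\rho)=o(\Delta_\rho\sqrt\rho)$ as $\rho\to\infty$. Then $c(1,r)=o(\sqrt r)$.
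\end{proposition}
\begin{proof}
Let $f$ be Boolean of rank at most $\rho$, and write $\Delta=\Delta_\rho$ and $c=c(\Delta,\Delta\rho)$. The function $\sum_{i=1}^\Delta f(a_i,b_i)$ on $A^\Delta\times B^\Delta$ takes values in $\{0,\dots,\Delta\}$ and has rank at most $\Delta\rho$. So it has a monochromatic rectangle of density at least $2^{-c}$, and this rectangle is also monochromatic for the XOR of the $\Delta$ copies of $f$.

Iyer and Rao \cite{IR24} proved that if this XOR has a monochromatic rectangle of size $2^k$, then $f$ has one of size at least $2^{k/\Delta-2}$. Thus $f$ has a monochromatic rectangle of density at least $2^{-c/\Delta-2}=e^{-o(\sqrt\rho)}$. Lemma~\ref{lem:protocol} for Boolean matrices, with $\beta(\rho)=o(\sqrt\rho)$, now gives $c(1,r)=o(\sqrt r)$.
\end{proof}

\end{document}
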